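\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Dirac-Coulomb min-max levels by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

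\begin{document}

\begin{abstract}
We give a short proof of the min-max formula of Esteban, Lewin and S\'er\'e for the eigenvalues of a Dirac operator with a potential $V(x)\geq-\nu/|x|$, up to and including the critical coupling $\nu=1$. We show that the min-max levels and the eigenvalues of the distinguished self-adjoint extension have the same counting function, namely the index of an explicit bounded quadratic form of Birman-Schwinger type. One argument covers the Talman projections, the free projections, and all trial spaces between $C^\infty_c(\R^3\setminus\{0\})$ and $H^{1/2}(\R^3)$. It needs no abstract min-max theorem, no description of a singular form domain and no truncation of the potential. It also applies in two dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The energy of a relativistic electron is unbounded from above and from below, and its bound states are saddle points. To locate them, one splits the Hilbert space with two orthogonal projections $\Lambda^\pm$, picks a space $F$ of trial states, and forms the levels
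\begin{equation}\label{eq:levels}
\lambda^{(k)}=\inf_{\substack{W\subset\Lambda^+F\\ \dim W=k}}\ \sup_{\substack{\Psi\in W\oplus\Lambda^-F\\ \Psi\neq0}}\frac{\pscal{\Psi,(D_0+V)\Psi}}{\|\Psi\|^2},\qquad k\geq1,
\end{equation}
where $D_0$ is the free Dirac operator and $V$ is an electrostatic potential. The splitting into upper and lower spinors goes back to Talman~\cite{Tal} and Datta-Devaiah~\cite{DD}, and the splitting by the sign of $D_0$ to Esteban-S\'er\'e~\cite{ES}. General conditions under which such levels are eigenvalues were found by Griesemer-Siedentop~\cite{GS} and Dolbeault-Esteban-S\'er\'e~\cite{DES00}.

If $V$ has a singularity $-\nu/|x|$ with $\nu>\sqrt3/2$, then $D_0+V$ has many self-adjoint realizations. One must then show that~\eqref{eq:levels} selects the distinguished one, although $F$ need not be a core for it. Morozov and M\"uller~\cite{MM,Mul} treated $F=H^{1/2}$ for $\nu<1$. The complete result, for $\nu\leq1$, for both splittings and for every $F$ between $C^\infty_c(\R^3\setminus\{0\})$ and $H^{1/2}$, is due to Esteban, Lewin and S\'er\'e~\cite{ELS19}. They apply the abstract theorem and the continuation principle of~\cite{DES00} to a truncated potential. To remove the truncation they use the norm convergence of the resolvents, a density theorem in a degenerate Sobolev space, and separate estimates for the free projections. Later, Schimmer-Solovej-Tokus~\cite{SST} and Dolbeault-Esteban-S\'er\'e~\cite{DES23} obtained both the extension and a min-max formula for general symmetric operators with a gap, by closing a family of unbounded Schur complements. Their trial states belong to the domain of the symmetric operator, which excludes $F=H^{1/2}$.

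In this paper we prove the theorem of~\cite{ELS19} directly. We write $D_0+V-\lambda=A-U$, where $A=D_0-z$ is invertible and $U$ is a function with a positive lower bound, and we consider the expression
\begin{equation}\label{eq:two-variables}
\pscal{\Psi,A\Psi}-2\Re\pscal{h,\Psi}+\pscal{h,U^{-1}h}.
\end{equation}
Eliminating $h$ gives back $A-U$. Eliminating $\Psi$ gives the operator $U^{-1}-A^{-1}$, which is bounded on $L^2$ and involves neither $\Lambda^\pm$, nor $F$, nor a choice of extension. We show that its number of negative directions is both the number of levels below $\lambda$ and the number of eigenvalues below $\lambda$.

The ingredients are classical. Eliminating the two variables in turn is the mechanism of Haynsworth's inertia formula~\cite{Hay} and of the Clarke-Ekeland dual action~\cite{CE}. The operator $U^{-1}-A^{-1}$ is congruent to $1-U^{1/2}A^{-1}U^{1/2}$, so our count of the eigenvalues is a Birman-Schwinger principle; see~\cite{Nen,Kla,DGPV} for Dirac operators and~\cite{Pus} for counting functions in gaps. The closest earlier argument is in~\cite{ELS21}, where, for subcritical singularities, the Birman-Schwinger operator is used to control Talman's Schur complement before the abstract min-max theorems are applied. What we add is a direct comparison of this operator with the levels~\eqref{eq:levels}, which replaces those theorems, and a factorization of the resolvent which remains valid at $\nu=1$. We do not recover the other results of~\cite{ELS19}, on the description of the domains and on resolvent convergence.

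Section~\ref{sec:operators} recalls the definition of the distinguished extension. In Section~\ref{sec:result} we state the theorem and three auxiliary results, from which it is deduced in Section~\ref{sec:proof-main}. These results are proved in Sections~\ref{sec:proof-levels}--\ref{sec:proof-spectrum}. Appendix~\ref{sec:2d} lists the changes needed in two dimensions.

\section{Dirac-Coulomb operators in 3d}\label{sec:operators}

Everything in this section is known.

\subsection{The free operator and the energy}
We write $L^2$ and $H^s$ for the spaces of $\C^4$-valued functions on $\R^3$, and $\|\cdot\|$ for the norm of $L^2$. We will use the standard fact that
$$\cC:=C^\infty_c(\R^3\setminus\{0\},\C^4)$$
is dense in $H^1$, hence in $H^{1/2}$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, the free Dirac operator
$$D_0=\begin{pmatrix}1&-i\sigma\cdot\nabla\\-i\sigma\cdot\nabla&-1\end{pmatrix}$$
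acts on spinors $\Psi=(\phi,\chi)$, where $\phi$ and $\chi$ take values in $\C^2$. Since $D_0^2=1-\Delta$, the operator $D_0-z$ is an isomorphism from $H^{s+1}$ to $H^s$ for all $s\in\R$ and $z\in(-1,1)$.

Throughout the paper, $0<\nu\leq1$ and $V$ is a real measurable function such that
\begin{equation}\label{eq:V}
\boxed{V(x)\geq-\frac{\nu}{|x|},\qquad \sup V<1+\gamma,\qquad\text{where }\gamma:=\sqrt{1-\nu^2}.}
\end{equation}
The first condition forces $\sup V\geq0$. By Kato's inequality
\begin{equation}\label{eq:Kato}
|x|^{-1}\leq\frac\pi2\sqrt{-\Delta}
\end{equation}
(see, e.g.,~\cite{Her}), the energy
$$Q(\Psi):=\pscal{\Psi,D_0\Psi}+\int_{\R^3}V|\Psi|^2$$
is continuous on $H^{1/2}$. This is the numerator in~\eqref{eq:levels}.

\subsection{The distinguished extension}
Let $\dot D_V$ be the operator $D_0+V$ with domain $\cC$. For $E>\sup V-1$ and $\phi\in C^\infty_c(\R^3,\C^2)$, let
\begin{equation}\label{eq:q}
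q_E(\phi):=\int_{\R^3}\frac{|\sigma\cdot\nabla\phi|^2}{1+E-V}+\int_{\R^3}(1-E+V)|\phi|^2.
\end{equation}
The distinguished extension $D_V$ is defined by the following statement.

\begin{thm}[Definition of $D_V$~\cite{Nen,KW,Kat,EL07}]\label{thm:extension}
Assume~\eqref{eq:V}.

\smallskip\noindent{\rm(a)} If $\nu<1$, exactly one self-adjoint extension $D_V$ of $\dot D_V$ has its domain in $H^{1/2}$.

\smallskip\noindent{\rm(b)} If $\nu=1$ and $\sup V-1<E<0$, the form $q_E$ is non-negative and closable in $L^2(\R^3,\C^2)$, and the domain $\cH_{+1}$ of its closure is independent of $E$. Exactly one self-adjoint extension $D_V$ of $\dot D_V$ has its domain in $\cH_{+1}\times L^2(\R^3,\C^2)$.
\end{thm}

We use this theorem only to recognize as $D_V$ an extension which we construct in Section~\ref{sec:proof-spectrum}.

\begin{remark}\rm
These conventions agree with those of~\cite{ELS19}. There, (b) is phrased with the maximal domain $\mathcal W$ of $q_0$. Since $0\leq q_0\leq q_E$, we have $\cH_{+1}\subset\mathcal W$, so the operator is the same; the difficult reverse inclusion is not needed. Moreover, Hardy's inequality shows that the domain of any self-adjoint extension of $\dot D_V$ contains $H^1$ and that $|D_V|$ is bounded by a multiple of $|D_0|$. Hence the quadratic form of $D_V$ is continuous on $H^{1/2}$, where it equals $Q$.
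\end{remark}

\section{Min-max levels and the dual quadratic form}\label{sec:result}

\subsection{The min-max formula}
We call \emph{admissible} a pair of orthogonal projections $\Lambda^+$ and $\Lambda^-=1-\Lambda^+$ of $L^2$ which are bounded on $H^{1/2}$ and satisfy
\begin{equation}\label{eq:admissible}
\pm\pscal{\Psi,D_0\Psi}\geq\|\Psi\|^2\qquad\text{for all }\Psi\in\Lambda^\pm H^{1/2}.
\end{equation}
The Talman projections $\Lambda_T^+(\phi,\chi)=(\phi,0)$, $\Lambda_T^-(\phi,\chi)=(0,\chi)$ are admissible, with equality in~\eqref{eq:admissible}. So are the free projections $\Lambda_0^\pm=\1(\pm D_0>0)$, since $|D_0|\geq1$. Our goal is the following result, which is the main theorem of~\cite{ELS19} in these two cases.

\begin{thm}[The levels are the eigenvalues]\label{thm:main}
Let $0<\nu\leq1$ and let $V$ satisfy~\eqref{eq:V}. Let $\Lambda^\pm$ be admissible and let $F$ be a subspace with $\cC\subseteq F\subseteq H^{1/2}$. Set
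$$b=\inf\big(\sigma_{\rm ess}(D_V)\cap(\gamma,\infty)\big).$$
Then the level $\lambda^{(k)}$ in~\eqref{eq:levels} is the $k$th eigenvalue of $D_V$ in $[\gamma,b)$, counted with multiplicity, if there are at least $k$ of them, and $\lambda^{(k)}=b$ otherwise. In particular, $\lambda^{(k)}$ does not depend on $F$, and it is the same for $\Lambda_T^\pm$ and $\Lambda_0^\pm$.
\end{thm}

\subsection{The dual form and its index}
We fix two numbers $E$ and $z$ such that
\begin{equation}\label{eq:Ez}
\sup V-1<E<\gamma,\qquad -1<z<E-\sup V.
\end{equation}
Then $z\in(-1,1)$. For $\lambda\geq E$ we set
$$A:=D_0-z,\qquad U_\lambda:=\lambda-z-V\geq E-z-\sup V>0,$$
so that
\begin{equation}\label{eq:Qlambda}
Q_\lambda(\Psi):=Q(\Psi)-\lambda\|\Psi\|^2=\pscal{\Psi,A\Psi}-\big\|U_\lambda^{1/2}\Psi\big\|^2.
\end{equation}
Let $\cX$ be the space of measurable spinors $h$ with finite norm $\|U_\lambda^{-1/2}h\|$. Different values of $\lambda\geq E$ give equivalent norms. By~\eqref{eq:Kato}, $U_\lambda^{1/2}$ is bounded from $H^{1/2}$ to $L^2$. We thus have the continuous embeddings
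$$L^2\subset\cX\subset H^{-1/2},$$
the first of which is dense. It follows that the \emph{dual form}
\begin{equation}\label{eq:dual}
\boxed{s_\lambda(h):=\int_{\R^3}\frac{|h|^2}{U_\lambda}-\pscal{h,A^{-1}h}}
\end{equation}
is continuous on $\cX$.

The \emph{index} $\ind(s)\in\{0,1,\dots,\infty\}$ of a quadratic form $s$ is the supremum of the dimensions of the finite-dimensional subspaces on which $s$ is negative definite. For the form of a bounded self-adjoint operator $M$, it equals $\rank\1_{(-\infty,0)}(M)$. A negative definite matrix stays so under small perturbations, and therefore
\begin{equation}\label{eq:dense}
\text{\emph{a continuous form has the same index on every dense subspace.}}
\end{equation}
In particular, $\ind(s_\lambda)$ may be computed on $\cX$, on $L^2$, or on $A\cC$, which is dense in $L^2=AH^1$. This observation takes the place of the density theorem used in~\cite{ELS19}.

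The next three statements hold under the assumptions of Theorem~\ref{thm:main}, for any choice of $E$ and $z$ as in~\eqref{eq:Ez}.

\begin{prop}[Counting the levels]\label{prop:levels}
For $\lambda>E$ and $k\geq1$, we have $\lambda^{(k)}<\lambda$ if and only if $\ind(s_\lambda)\geq k$.
\end{prop}

\begin{lemma}[Dual Hardy-type inequality]\label{lem:Hardy}
We have $\ind(s_\gamma)=0$, that is, $A^{-1}\leq U_\gamma^{-1}$ on $L^2$.
\end{lemma}

\begin{prop}[Counting the eigenvalues]\label{prop:spectrum}
For $\lambda>E$, we have $\ind(s_\lambda)=\rank\1_{(E,\lambda)}(D_V)$.
\end{prop}

\section{Proof of Theorem~\ref{thm:main} on the min-max formula}\label{sec:proof-main}

\subsubsection*{Step 1. Comparing the counting functions}
At $\lambda=\gamma$, the three statements above show that $\lambda^{(k)}\geq\gamma$ and that $D_V$ has no spectrum in $(E,\gamma)$. The two propositions then give
$$\lambda^{(k)}=\inf\big\{\lambda>\gamma\ :\ \rank\1_{[\gamma,\lambda)}(D_V)\geq k\big\}.$$
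By the spectral theorem, this is the assertion of Theorem~\ref{thm:main} with $b$ replaced by $b'=\inf(\sigma_{\rm ess}(D_V)\cap[\gamma,\infty))$.

\subsubsection*{Step 2. The endpoint $\gamma$}
To see that $b'=b$ we need only check that $b'>\gamma$. Since $b'\geq\lambda^{(3)}$ and $(1+\nu^2)^{-1/2}>\gamma$, it is enough to prove
\begin{equation}\label{eq:third}
\lambda^{(3)}\geq(1+\nu^2)^{-1/2}.
\end{equation}
The levels increase with $V$, so we may take $V=-\nu/|x|$. For $\nu<1$, the spectrum of $D_V$ in $(-1,1)$ is then discrete and given by Sommerfeld's formula
$$\Big(1+\nu^2\big(n+\sqrt{\kappa^2-\nu^2}\big)^{-2}\Big)^{-1/2},\qquad n=0,1,\dots,\quad\kappa=1,2,\dots,$$
and the lowest eigenvalue ($n=0$, $\kappa=1$) has multiplicity two; see~\cite[Sec.~7.4]{Tha} and~\cite{GM}. All the others have $n+\sqrt{\kappa^2-\nu^2}\geq1$, so~\eqref{eq:third} follows from Step~1. In particular, fixing $-1<z<E<0$, we have $\ind(s_{1/\sqrt2})\leq2$ for all $\nu<1$. The form $s_{1/\sqrt2}$ on $L^2$ depends continuously on $\nu$, so this bound persists at $\nu=1$. By Proposition~\ref{prop:levels} it gives~\eqref{eq:third} in that case too.\qed

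\section{Proof of Proposition~\ref{prop:levels} on the levels}\label{sec:proof-levels}

Let $\lambda\geq E$, $U=U_\lambda$ and $N=\Lambda^-H^{1/2}$. For $\Psi\in H^{1/2}$ and $h\in\cX$ we have
\begin{equation}\label{eq:identity}
\boxed{Q_\lambda(\Psi)+\big\|U^{-1/2}h-U^{1/2}\Psi\big\|^2=s_\lambda(h)+\pscal{\Psi-A^{-1}h,A(\Psi-A^{-1}h)},}
\end{equation}
since both sides expand to~\eqref{eq:two-variables}. By~\eqref{eq:admissible}, the form of $A$ is non-negative on $\Lambda^+H^{1/2}$ and at most $-(1+z)\|\cdot\|^2$ on $N$. In particular, taking $h=Au$ and $\Psi=u+\eta$, we find
\begin{equation}\label{eq:upper}
Q_\lambda(u+\eta)\leq s_\lambda(Au)-(1+z)\|\eta\|^2\qquad\text{for all }u\in\cC,\ \eta\in N.
\end{equation}

\subsubsection*{Step 1. Upper bound on the levels}
Assume that $\ind(s_\lambda)\geq k$. By~\eqref{eq:dense}, there are a $k$-dimensional space $Y\subset\cC$ and $0<\eps\leq1+z$ such that $s_\lambda(Au)\leq-\eps\|u\|^2$ on $Y$. Then~\eqref{eq:upper} gives
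$$Q_\lambda(u+\eta)\leq-\eps\big(\|u\|^2+\|\eta\|^2\big)\leq-\frac\eps2\|u+\eta\|^2\qquad\text{for all }u\in Y,\ \eta\in N.$$
If $u\in Y\cap N$, the first inequality with $\eta=-u$ shows that $u=0$. Hence $W:=\Lambda^+Y\subset\Lambda^+F$ has dimension $k$. As $W\oplus\Lambda^-F\subset Y+N$, we get $\lambda^{(k)}\leq\lambda-\eps/2$.

\subsubsection*{Step 2. Lower bound on the index}
Assume that $\lambda^{(k)}<\lambda$. There are a $k$-dimensional space $W\subset\Lambda^+F$ and $\eps>0$ such that
$$\|\Psi\|_*^2:=-Q_\lambda(\Psi)\geq\eps\|\Psi\|^2$$
on $W\oplus\Lambda^-F$, hence on $W\oplus N$ by density and continuity in $H^{1/2}$. Complete $W\oplus N$ for the Hilbert norm $\|\cdot\|_*$. The completion is abstract, and we do not need it to embed in $L^2$. In it, let $P$ be the orthogonal projection onto the closure $\overline N$ of $N$. For $\psi\in W$ we have
\begin{equation}\label{eq:distance}
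\|\psi-P\psi\|_*^2=\inf_{\eta\in N}\|\psi+\eta\|_*^2\geq\eps\|\psi\|^2,
\end{equation}
because $\psi$ is orthogonal to $N$ in $L^2$. Since $A\leq0$ on $N$, formula~\eqref{eq:Qlambda} gives $\|U^{1/2}\eta\|\leq\|\eta\|_*$ for $\eta\in N$. Thus multiplication by $U^{1/2}$ extends to a contraction $T:\overline N\to L^2$. To $\psi\in W$ we associate
$$h:=U^{1/2}\big(U^{1/2}\psi-TP\psi\big)\in\cX.$$
For $\Psi=\psi+\eta$ with $\eta\in N$, the left side of~\eqref{eq:identity} is
\begin{align*}
-\|\psi+\eta\|_*^2+\|T(P\psi+\eta)\|^2&\leq-\|\psi+\eta\|_*^2+\|P\psi+\eta\|_*^2\\
&=-\|\psi-P\psi\|_*^2\leq-\eps\|\psi\|^2,
\end{align*}
by Pythagoras' theorem and~\eqref{eq:distance}. We choose $\eta=\Lambda^-A^{-1}h$, which lies in $N$ because $h\in H^{-1/2}$. Then $\Psi-A^{-1}h\in\Lambda^+H^{1/2}$, so the last term of~\eqref{eq:identity} is non-negative, and
$$s_\lambda(h)\leq-\eps\|\psi\|^2.$$
The linear map $\psi\mapsto h$ is therefore injective on $W$, and $s_\lambda$ is negative definite on its range. Hence $\ind(s_\lambda)\geq k$.\qed

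\section{Proof of Lemma~\ref{lem:Hardy} on the Hardy-type inequality}\label{sec:proof-Hardy}

By Proposition~\ref{prop:levels}, it suffices to show that $\lambda^{(1)}\geq\gamma$ for the Talman projections and $F=\cC$. In other words, given $\phi\in C^\infty_c(\R^3\setminus\{0\},\C^2)$, it suffices to find $\chi$ in the same space such that $\Psi=(\phi,\chi)$ satisfies $Q(\Psi)\geq\gamma\|\Psi\|^2$. This is a form of the Hardy-type inequality of~\cite{DES00,DELV}. We follow~\cite{DELV} in using the sign of the spin-orbit operator, and~\cite{Mul} in writing down an explicit $\chi$.

Let $r=|x|$, $\omega=x/r$, $L=-ix\wedge\nabla$ and $K=1+\sigma\cdot L$. The operator $K$ acts on the angular variables only, its spectrum is $\Z\setminus\{0\}$, and
\begin{equation}\label{eq:polar}
(\sigma\cdot\omega)(\sigma\cdot\nabla)=\Big(\partial_r+\frac1r\Big)-\frac Kr,
\end{equation}
see~\cite[Sec.~4.6]{Tha}. The operator $\sgn(K)$ is self-adjoint and unitary on each sphere. It commutes with $\partial_r$ and with the spherical Laplacian, hence preserves $C^\infty_c(\R^3\setminus\{0\},\C^2)$. We take
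$$\chi=ic\,(\sigma\cdot\omega)\sgn(K)\phi,\qquad c=\frac{\nu}{1+\gamma}.$$
Since $\sgn(K)(\partial_r+1/r)$ is antisymmetric, \eqref{eq:polar} gives
$$2\Re\pscal{\chi,-i\sigma\cdot\nabla\phi}=2c\pscal{\phi,\frac{|K|}{r}\phi}\geq2c\int_{\R^3}\frac{|\phi|^2}{r}.$$
On each sphere, the integral of $|\chi|^2$ is $c^2$ times that of $|\phi|^2$. Therefore
$$\pscal{\Psi,D_0\Psi}\geq\frac{1-c^2}{1+c^2}\|\Psi\|^2+\frac{2c}{1+c^2}\int_{\R^3}\frac{|\Psi|^2}{r}=\gamma\|\Psi\|^2+\nu\int_{\R^3}\frac{|\Psi|^2}{r},$$
and $Q(\Psi)\geq\gamma\|\Psi\|^2$ by~\eqref{eq:V}.\qed

\section{Proof of Proposition~\ref{prop:spectrum} on the eigenvalues}\label{sec:proof-spectrum}

We introduce the bounded self-adjoint operators
$$w:=U_E^{-1},\qquad S:=w-A^{-1}$$
on $L^2$. For $t>0$ we have $U_{E+t}^{-1}=w/(1+tw)$, and so
\begin{equation}\label{eq:shift}
s_{E+t}(h)=\pscal{h,\Big(S-\frac{w^2}{w+1/t}\Big)h}\qquad\text{for all }h\in L^2.
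\end{equation}
We are guided by the formal identity $(A-U_E)^{-1}=wS^{-1}w-w$, which is a rearrangement of the resolvent formula in~\cite{Nen}. The inverse of $S$ may be unbounded, but Lemma~\ref{lem:Hardy} gives a meaning to $wS^{-1}w$.

\subsubsection*{Step 1. Construction of an extension}
Lemma~\ref{lem:Hardy} and~\eqref{eq:shift} with $t=\gamma-E$ show that $S\geq\delta w^2$ for some $\delta>0$. As $w>0$ almost everywhere, $S^{1/2}$ is injective and has dense range. The map $S^{1/2}h\mapsto wh$ has norm at most $\delta^{-1/2}$. As in Douglas' lemma~\cite{Dou}, it extends to a bounded operator $C$ on $L^2$, with
\begin{equation}\label{eq:C}
CS^{1/2}=w=S^{1/2}C^*.
\end{equation}
We define the bounded self-adjoint operator
$$R:=CC^*-w.$$
Let $u\in\cC$ and $f=(\dot D_V-E)u=Au-U_Eu$. Then $wf=wAu-u=SAu$. By~\eqref{eq:C} and the injectivity of $S^{1/2}$, this means $C^*f=S^{1/2}Au$. Hence
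$$Rf=wAu-wf=u.$$
Thus $R$ has dense range, so it is injective, and $D:=E+R^{-1}$ is a self-adjoint extension of $\dot D_V$.

\subsubsection*{Step 2. The counting function of $D$}
For $t>0$, let $\rho=(w+1/t)^{1/2}$, which is bounded with bounded inverse, and let $B=\rho^{-1}C$. Then
$$\frac1t-R=\rho\,(1-BB^*)\,\rho,\qquad S-\frac{w^2}{w+1/t}=S^{1/2}(1-B^*B)S^{1/2}.$$
By~\eqref{eq:dense}, the outer factors $\rho$ and $S^{1/2}$ do not change the index. By the polar decomposition, $BB^*$ and $B^*B$ are unitarily equivalent on the orthogonal complements of their kernels, so $1-BB^*$ and $1-B^*B$ have the same index. With~\eqref{eq:shift} we obtain
$$\ind(s_{E+t})=\ind(1/t-R)=\rank\1_{(1/t,\infty)}(R)=\rank\1_{(E,E+t)}(D).$$

\subsubsection*{Step 3. Proof that $D=D_V$}
Let $\Psi=Rf$ be an element of the domain of $D$. Since $S^{1/2}A\cC$ is dense in $L^2$, there are $u_j\in\cC$ with $S^{1/2}Au_j\to C^*f$. By~\eqref{eq:C},
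$$u_j=(w-S)Au_j=(C-S^{1/2})S^{1/2}Au_j\longrightarrow(C-S^{1/2})C^*f=\Psi$$
in $L^2$, and moreover
\begin{equation}\label{eq:Cauchy}
s_E\big(A(u_j-u_\ell)\big)=\big\|S^{1/2}A(u_j-u_\ell)\big\|^2\longrightarrow0\qquad\text{as }j,\ell\to\infty.
\end{equation}

Suppose first that $\nu<1$. For $\tau>1$ close to $1$, conditions~\eqref{eq:V} and~\eqref{eq:Ez} still hold with $\tau V$, $\tau\nu$ and $\gamma_\tau=\sqrt{1-\tau^2\nu^2}$ in place of $V$, $\nu$ and $\gamma$, and we have $\gamma_\tau-z\geq\tau(E-z)$. Lemma~\ref{lem:Hardy} for $\tau V$ gives
$$A^{-1}\leq(\gamma_\tau-z-\tau V)^{-1}\leq w/\tau,\qquad\text{hence}\qquad S\geq(1-1/\tau)w.$$
By~\eqref{eq:Cauchy}, $(Au_j)$ is a Cauchy sequence in $\cX\subset H^{-1/2}$. So $(u_j)$ is a Cauchy sequence in $H^{1/2}$, and $\Psi\in H^{1/2}$.

Suppose next that $\nu=1$. If $\phi$ is the upper component of $u\in\cC$, completing the square gives
$$Q_E\big((\phi,\chi)\big)=q_E(\phi)-\int_{\R^3}(1+E-V)\,|\chi-\chi_0|^2,\qquad\chi_0=\frac{-i\sigma\cdot\nabla\phi}{1+E-V}.$$
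The function $\chi_0$ is bounded and compactly supported in $\R^3\setminus\{0\}$, where $V$ is locally bounded. Letting $\chi$ run through mollifications of $\chi_0$ and using~\eqref{eq:upper} for the Talman projections, we find $q_E(\phi)\leq s_E(Au)$. By~\eqref{eq:Cauchy}, the upper components of the $u_j$ form a Cauchy sequence for $q_E$. So the upper component of $\Psi$ belongs to $\cH_{+1}$.

In both cases $D$ has the property which defines $D_V$ in Theorem~\ref{thm:extension}. Together with Step~2, this proves Proposition~\ref{prop:spectrum} and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Changes in two dimensions}\label{sec:2d}

In $L^2(\R^2,\C^2)$ the free operator is $-i\sigma_1\partial_1-i\sigma_2\partial_2+\sigma_3$. We assume~\eqref{eq:V} with $0<\nu\leq1/2$ and $\gamma=\sqrt{1-4\nu^2}$. For $\nu<1/2$, the distinguished extension is the one whose domain lies in $H^{1/2}$. For $\nu=1/2$, it is the one whose upper components lie in the closure of $C^\infty_c(\R^2\setminus\{0\})$ for the form~\eqref{eq:q}, with $\partial_1+i\partial_2$ in place of $\sigma\cdot\nabla$; see~\cite{CS,EL08,Mul}. With these conventions Theorem~\ref{thm:main} holds again, which gives the two-dimensional min-max formula of~\cite{ELS19}.

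Indeed, $C^\infty_c(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$ and~\eqref{eq:Kato} holds with another constant~\cite{Her}, so Sections~\ref{sec:proof-levels} and~\ref{sec:proof-spectrum} apply with the new value of $\gamma$. In Section~\ref{sec:proof-Hardy}, formula~\eqref{eq:polar} becomes, in polar coordinates,
$$e^{-i\theta}(\partial_1+i\partial_2)=\Big(\partial_r+\frac1{2r}\Big)-\frac Kr,\qquad K=\frac12-i\partial_\theta,\qquad|K|\geq\frac12.$$
We take $\chi=ic\,e^{i\theta}\sgn(K)\phi$ with $c=2\nu/(1+\gamma)$, and conclude from $(1-c^2)/(1+c^2)=\gamma$ and $c/(1+c^2)=\nu$. Finally, Sommerfeld's formula holds with $\kappa=\frac12,\frac32,\dots$ and a simple lowest eigenvalue~\cite{DM}. This gives~\eqref{eq:third} for $\nu<1/2$, and the case $\nu=1/2$ follows as before from the continuity in $\nu$ of the form $s_{2/\sqrt5}$.

\end{document}
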